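# Running soft parameters with U(1) mixing: three loops and all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the renormalization group equations of softly broken supersymmetric models with several U(1) factors from two loops to three, and determine their form to all orders. The main obstacle is the D-term tadpole, which the usual spurion method does not reach. Within the standard framework of superfield couplings, we show that it equals $2\,\mathrm{Tr}[T m^2(1-2\gamma)]$ plus a term generated by a one-form on the space of supersymmetric couplings. This proves the conjecture of Jack, Jones and Parsons that anomaly mediation extends to the Fayet–Iliopoulos parameter at all orders. A change of scheme removes the one-form through three loops in every model, and to all orders in the flavor-diagonal MSSM. In the latter case every β-function becomes a closed expression in the anomalous dimensions $\gamma$.

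## 1. Introduction

The complete two-loop renormalization group equations (RGEs) of softly broken SUSY models with several U(1) factors were obtained in [1], by turning the gauge couplings and gaugino masses of [2] into matrices. Beyond two loops the picture is incomplete.

At three loops, Jack and Jones gave the β-functions of the gauge couplings and of the Fayet–Iliopoulos (FI) parameters with U(1) mixing [3]. The anomalous dimensions and the other soft β-functions are available for a simple group [4, 5] and for the MSSM [6]. General results exist in $\overline{\rm MS}$ [7], but that scheme does not preserve supersymmetry.

At all orders, the NSVZ relation [8] has been extended to product groups [9] and to kinetic mixing [10]. The soft β-functions follow from the supersymmetric ones by differential operators [5, 11], except for the D-term tadpole, which enters the scalar masses whenever there is a U(1) factor.

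Jack, Jones and Parsons [12] computed this tadpole to three loops and found no exact formula. They conjectured that the anomaly-mediated solution extends to it at all orders, and asked whether a redefinition could simplify it without spoiling the other exact relations. Kazakov and Velizhanin [13] computed part of the four-loop term, and also found no simple operator that generates it.

Here we determine the all-order form of the tadpole and use it to settle the conjecture and to construct such a redefinition. We also complete the three-loop RGEs with U(1) mixing. The results are listed in section 3, derived in section 4, and compared with published calculations in section 5.

## 2. U(1) mixing and superfield couplings

Consider a product of simple groups and $U(1)^n$, with generators $T_I$. Indices $a,b$ are reserved for the abelian generators. We assume that gauge anomalies cancel and that $\mathrm{Tr}\,T_a=0$, which removes the quadratic divergence of the FI term [14].

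The matrices $\mathbf G$ and $\mathbf M$ are the gauge coupling and gaugino mass matrices of [1] on the abelian block. On a simple factor they equal $g\mathbb 1$ and $M\mathbb 1$. For a gauge invariant matrix $X$ in field space, define

$$\mathbf A=\mathbf G\mathbf G^T,\qquad \langle X\rangle_{IJ}=\mathrm{Tr}(T_IT_JX),\qquad \mathbf Q=\langle 1\rangle-3\mathbf F .$$

Here $\mathbf F$ is the adjoint Casimir on each simple factor, and zero on the abelian block. We set $16\pi^2=1$. A dot denotes $d/dt$, where $t$ is the logarithm of the scale.

We promote the couplings to background superfields:

$$\mathcal L=\int d^4\theta\,\big(\Phi^\dagger Ze^{2V^IT_I}\Phi+2L_aV^a\big)+\Big[\int d^2\theta\,\big(\tfrac16Y^{ijk}\Phi_i\Phi_j\Phi_k+\tfrac12\tau_{IJ}W^IW^J\big)+\text{h.c.}\Big].\tag{1}$$

$Y$ and $\tau$ are chiral, and $Z$ is hermitian and commutes with the $T_I$. The lowest component of the real superfield $L_a$ is the FI parameter $\xi_a$.

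The matrix $Z$ acts as a gauge field for the *flavor* transformations $\Phi\to e^\Lambda\Phi$, where $\Lambda$ is chiral and commutes with the $T_I$. Its connection is $Z^{-1}D_\alpha Z$, with covariant derivative $\nabla_\alpha$ and field strength $\mathcal W_\alpha=-\frac14\bar D^2(Z^{-1}D_\alpha Z)$.

**Framework.** The all-order results are statements in perturbation theory, and rest on the usual premise of exact renormalization arguments [8, 11]. We assume that (1) can be renormalized by a mass-independent prescription that is applied diagram by diagram and introduces no phases. The prescription must preserve supersymmetry, gauge invariance and flavor invariance, up to chiral anomalies with their one-loop coefficients. We do not construct such a regulator.

In such a scheme the holomorphic $Y$ does not run, and the gauge expansion parameter is the flavor invariant superfield $\mathbf A$ given by [8, 10, 11]

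$$\mathbf A^{-1}+2\mathbf F\ln\mathbf A=\tau+\tau^\dagger-2\langle\ln Z\rangle,\qquad \dot\tau=-\mathbf Q,\qquad \dot Z=-2Z\gamma .\tag{2}$$

We call this an NSVZ scheme. The three-loop results of section 3.3 do not depend on its existence.

## 3. The RGEs

### 3.1 Notation and conventions

In component formulas $Y$ is the canonically normalized Yukawa coupling. The other parameters are $\mu$ and the soft terms $h$, $b$ and $m^2$, as in [1]. We do not treat linear terms, and the equation for $b$ assumes that there are no gauge singlets.

We write $X\cdot Y$ for the sum of the actions of a matrix $X$ on the indices of $Y$, and $\tilde Y=m^2\cdot Y$. In any function $f(Y,Y^*,\mathbf A)$, substitute

$$Y\to Y-\theta^2h+\tfrac12\theta^4\tilde Y,\qquad \mathbf A^{-1}\to\mathbf A^{-1}-\big(\theta^2\,\mathbf G^{-T}\mathbf M\mathbf G^{-1}+\text{h.c.}\big)+\tfrac12\theta^4\boldsymbol\Sigma,\tag{3}$$

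where $\theta^4=\theta^2\bar\theta^2$ and $\boldsymbol\Sigma$ is given below. The expansion

$$f\to f+\theta^2\,\mathcal Of+\bar\theta^2\,\bar{\mathcal O}f+\tfrac12\theta^4\,\Delta f$$

defines the matrix versions of the operators of [5]. For instance,

$$\mathcal O\mathbf A=\mathbf G\mathbf M\mathbf G^T,\qquad \Delta\mathbf A=2\mathbf G\{\mathbf M,\mathbf M^\dagger\}\mathbf G^T-\mathbf A\boldsymbol\Sigma\mathbf A .\tag{4}$$

One more operator is needed. Let $y^\sigma=(Y^{ijk},\mathbf A^{-1}_{IJ})$, and let $\partial$ be the differential in these variables at fixed $Y^*$. For a flavor invariant one-form $\omega=\omega_\sigma(Y,Y^*,\mathbf A)\,\partial y^\sigma$, set

$$\mathcal K[\omega]=\mathrm{Re}\big[2\omega_{ijk}\tilde Y^{ijk}+\omega^{IJ}\Sigma_{IJ}+2(\bar{\mathcal O}\omega_\sigma)(\mathcal Oy^\sigma)\big].\tag{5}$$

For hermitian matrix functions $U$ and $V$, this gives

$$\mathcal K\big[\mathrm{Tr}\,T_aU\partial V\big]=\mathrm{Tr}[T_aU\Delta V]+2\,\mathrm{Re}\,\mathrm{Tr}[T_a\,\bar{\mathcal O}U\,\mathcal OV].\tag{6}$$

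### 3.2 RGEs to all orders

Write $d\mathbf A^{-1}/dt=-2\mathbf B$ and $\hat{\mathbf B}=\mathbf G^T\mathbf B\mathbf G$. With the auxiliary fields $D^a$ kept in the Lagrangian,

$$\begin{aligned}
\dot{\mathbf G}&=\mathbf G\hat{\mathbf B}, & \dot{\mathbf M}&=\{\mathbf M,\hat{\mathbf B}\}+2\mathbf G^T(\mathcal O\mathbf B)\mathbf G,\\
\dot Y&=\gamma\cdot Y, & \dot h&=\gamma\cdot h-2(\mathcal O\gamma)\cdot Y,\\
\dot\mu&=\gamma\cdot\mu, & \dot b&=\gamma\cdot b-2(\mathcal O\gamma)\cdot\mu,\\
\dot m^2&=\Delta\gamma, & \dot\xi_a&=R_a .
\end{aligned}\tag{7}$$

If the $D^a$ are eliminated, as in [1], $\xi_a$ is absorbed into $m^2$ and the last line becomes

$$\dot m^2=\Delta\gamma+\mathbf A^{ab}\,T_aR_b .\tag{8}$$

In an NSVZ scheme,

$$\mathbf B=(1-2\mathbf F\mathbf A)^{-1}\big(\mathbf Q-2\langle\gamma\rangle\big),\qquad \boldsymbol\Sigma=4(1-2\mathbf F\mathbf A)^{-1}\big(\langle m^2\rangle-\mathbf F\mathbf M\mathbf M^\dagger\big).\tag{9}$$

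These are direct matrix extensions of [5, 8, 11]. Our main results concern the tadpole $R_a$.

**(i) General form.** There are one-forms $\omega_a$, independent of the soft parameters and with power series coefficients, such that to all orders

$$\boxed{\,R_a=2\,\mathrm{Tr}\big[T_am^2(1-2\gamma)\big]+\mathcal K[\omega_a]\,}\tag{10}$$

They first contribute at three loops.

**(ii) Anomaly mediation.** For any constant $M_0$, the following is an exact solution of (7):

$$\mathbf M=M_0\hat{\mathbf B},\qquad h=-M_0\dot Y,\qquad m^2=\tfrac12|M_0|^2\dot\gamma,$$

$$\xi_a=|M_0|^2\Big\{\mathrm{Tr}\big[T_a(\gamma-\gamma^2)\big]+\mathrm{Re}\big[\omega_{a,ijk}\dot Y^{ijk}-\omega_a^{IJ}B_{IJ}\big]\Big\}.\tag{11}$$

The first line is the known trajectory [15]. The existence of the second is the conjecture of [12].

**(iii) Closed formula.** In every model there is an NSVZ scheme in which all the $\omega_a$ vanish through three loops. In the MSSM with diagonal Yukawa couplings and soft terms, there is an NSVZ scheme in which, to all orders,

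$$\boxed{\,\dot\xi=2\,\mathrm{Tr}\big[T_Y\,m^2(1-2\gamma)\big]\,}\tag{12}$$

Here $T_Y$ is the hypercharge. Equations (7)–(9) remain valid in this scheme. Section 4.4 gives a one-loop criterion that extends (12) to other flavor-diagonal models.

### 3.3 Three-loop RGEs

Equations (7) and (8) also hold in the $\overline{\rm DR}'$ scheme [16], so it suffices to give $\gamma$, $\boldsymbol\Sigma$, $\mathbf B$ and $R_a$.

The rules that convert the simple-group anomalous dimension are

$$\begin{aligned}
g^2C(R)&\to C\equiv\mathbf A^{IJ}T_IT_J,\\
g^4u\,C(R)&\to C_{U}\equiv(\mathbf A\mathbf U\mathbf A)^{IJ}T_IT_J,\\
g^6uv\,C(R)&\to C_{UV}\equiv(\mathbf A\mathbf U\mathbf A\mathbf V\mathbf A)^{IJ}T_IT_J .
\end{aligned}\tag{13}$$

The numbers $u,v$ stand for $Q$, $C(G)$ or $\mathrm{Tr}[XC(R)]/d(G)$. The corresponding matrices $\mathbf U,\mathbf V$ are $\mathbf Q$, $\mathbf F$ or $\langle X\rangle$. Define also

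$$\mathcal Y(U,V)^i{}_j=Y^{imn}U^p{}_mV^q{}_nY_{jpq},\qquad \mathcal Y(U)=\mathcal Y(U,1),$$

$$(\mathcal Y_6)^i{}_j=Y^{ikl}Y_{kmn}Y_{lrs}Y^{pmr}Y^{qns}Y_{jpq},\qquad \kappa=6\zeta(3).$$

The first two orders are $\gamma^{(1)}=P\equiv\frac12\mathcal Y(1)-2C$ and $\gamma^{(2)}=-\mathcal Y(P)-2CP+2C_Q$. The third is

$$\begin{aligned}
\gamma^{(3)}={}&\kappa\Big\{12C_{FF}+4C_{QF}-2CC_F-10C^3-4C_{\langle C\rangle}-PC_F-5PC^2\\
&\quad+4C\mathcal Y(C)-\mathcal Y(C_F)+\mathcal Y(C,C)-5\mathcal Y(C^2)+\mathcal Y(\mathcal Y(C))+\tfrac14\mathcal Y_6\\
&\quad+C\mathcal Y(P)-2\mathcal Y(CP)-\mathcal Y(C,P)\Big\}\\
&+2\mathcal Y(\mathcal Y(P))-\tfrac12\mathcal Y(P,P)-\mathcal Y(P^2)+4C\mathcal Y(P)+4\mathcal Y(CP)+8C^2P\\
&-2C_QP-4\mathcal Y(C_Q)-10C_{\langle P\rangle}+2C_{QQ}-8CC_Q+10C_{QF}.
\end{aligned}\tag{14}$$

To the order needed for the three-loop scalar masses,

$$\boldsymbol\Sigma=4(1+2\mathbf F\mathbf A)\big(\langle m^2\rangle-\mathbf F\mathbf M\mathbf M^\dagger\big)-\langle\Delta P\rangle+4\mathbf F\mathbf A\mathbf Q\,\mathbf M\mathbf M^\dagger,\tag{15}$$

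where $\Delta P$ is taken at lowest order.

The other two ingredients are known from appendix A of [3]. In our notation they are

$$\mathbf B^{(1)}=\mathbf Q,\quad \mathbf B^{(2)}=2\mathbf F\mathbf A\mathbf Q-2\langle P\rangle,\quad \mathbf B^{(3)}=\langle P^2-3\gamma^{(2)}\rangle+2\mathbf F\mathbf A\mathbf B^{(2)}-\mathbf F(\mathbf A\mathbf Q)^2,\tag{16}$$

$$\begin{aligned}
R_a=\mathrm{Re}\,\mathrm{Tr}\,T_a\Big[&2m^2-4m^2P+2m^2P^2-6m^2\gamma^{(2)}-4P\Delta P-10\,\bar{\mathcal O}P\,\mathcal OP\\
&-4\kappa\,C\Delta(P+C)-8\kappa\,\bar{\mathcal O}C\,\mathcal O(P+C)\Big].
\end{aligned}\tag{17}$$

The ordering of the non-commuting matrices in the soft RGEs is now fixed by (3). As an example, let $\mathbf V_i$ be $\mathbf G^T$ times the charge vector of $\Phi_i$, and put $\hat{\mathbf Q}=\mathbf G^T\mathbf Q\mathbf G$ and $\mathbf E=\{\mathbf M,\mathbf M^\dagger\}$. The abelian part of $\Delta C_{QQ}$ then gives the rule

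$$\begin{aligned}
24g^6Q^2|M|^2C(R)\to2\mathbf V_i^T\Big[&\mathbf E\hat{\mathbf Q}^2+\hat{\mathbf Q}\mathbf E\hat{\mathbf Q}+\hat{\mathbf Q}^2\mathbf E\\
&+\big(\mathbf M\hat{\mathbf Q}\mathbf M^\dagger\hat{\mathbf Q}+\mathbf M\hat{\mathbf Q}^2\mathbf M^\dagger+\hat{\mathbf Q}\mathbf M\hat{\mathbf Q}\mathbf M^\dagger+(\mathbf M\leftrightarrow\mathbf M^\dagger)\big)\Big]\mathbf V_i .
\end{aligned}$$

## 4. Obtaining the RGEs

### 4.1 RGEs with no tadpoles

Since $\gamma$ is dimensionless, it contains no derivatives of the backgrounds. At any given scale, a flavor transformation brings the soft background to the form

$$Z=1-\theta^4m^2,\qquad Y(\theta)=Y-\theta^2h .\tag{18}$$

The normalized Yukawa coupling, with a factor $Z^{-1/2}$ on each index, is then the one in (3).

The $\theta^4$ component of $\dot Z=-2Z\gamma$ gives $\dot m^2=\Delta\gamma$. Its $\theta^2$ component, $-2\mathcal O\gamma$, is removed by another flavor transformation, which produces $\dot h$ and $\dot b$.

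Differentiating the first equation of (2) gives $\mathbf B$ in (9). The $\theta^4$ component of that equation gives $\boldsymbol\Sigma$, because $\Delta\ln g^2=2|M|^2-g^2\Sigma$ on a simple factor. The $\theta^2$ component of $d\mathbf A^{-1}/dt=-2\mathbf B$ is

$$\frac{d}{dt}\big(\mathbf G^{-T}\mathbf M\mathbf G^{-1}\big)=2\,\mathcal O\mathbf B .$$

This is the equation for $\mathbf M$ in (7). At one loop it reduces to the invariance of $\mathbf G\mathbf M^{-1}\mathbf G^T$ used in [1].

### 4.2 The D-term tadpoles

Let $\mathcal R_a=\dot L_a$. This is a real, local, flavor invariant superfield of dimension two, with lowest component $R_a$. It does not depend on $L_a$, which enters no one-particle irreducible loop. Supersymmetric masses and $b$ do not contribute [12, 14], so we omit them.

**Step 1: the anomaly.** The gauge–gauge–flavor anomaly is compensated by a shift of $\tau$, as in (2). For abelian factors there is also a gauge–flavor–flavor anomaly. We choose counterterms so that it respects flavor invariance.

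Under $V^a\to V^a+\Lambda^a+\Lambda^{a\dagger}$, the effective action then changes by a multiple of

$$\int d^2\theta\,\Lambda^a\Big(\bar D^2L_a-k\,\mathrm{Tr}[T_a\mathcal W^\alpha\mathcal W_\alpha]\Big)+\text{h.c.},\tag{19}$$

where $k$ is a pure number. Gauge invariance therefore makes $L_a$ a linear multiplet with a Green–Schwarz modification. This is a supersymmetric version of the structure studied in [17]. The idea of constraining RG functions by consistency with chiral anomalies appears in [18].

The effective action is independent of $t$, so the bracket in (19) is as well. From (2) we have $\dot{\mathcal W}_\alpha=\frac12\bar D^2\nabla_\alpha\gamma$, and hence

$$\bar D^2\mathcal R_a=k\,\bar D^2U_a,\qquad U_a=\mathrm{Tr}[T_a\mathcal W^\alpha\nabla_\alpha\gamma].\tag{20}$$

**Step 2: a real solution.** The superfield $E_a=\mathrm{Tr}[T_a\gamma\nabla^\alpha\mathcal W_\alpha]$ is real by the Bianchi identity, and

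$$U_a+E_a=D^\alpha\,\mathrm{Tr}[T_a\gamma\mathcal W_\alpha].$$

The conjugate equation shows that $U_a^\dagger+E_a$ is $\bar D$-exact, so $\bar D^2$ annihilates it. Thus $k(U_a+U_a^\dagger+E_a)$ is a real solution of (20). We can write

$$\mathcal R_a=\mathcal R_a^{(1)}+k(U_a+U_a^\dagger+E_a)+\mathcal R_a',\qquad \bar D^2\mathcal R_a'=D^2\mathcal R_a'=0 .\tag{21}$$

Here $\mathcal R_a^{(1)}\propto\mathrm{Tr}[T_a\nabla^\alpha\mathcal W_\alpha]$ is the one-loop term, and $\mathcal R_a'$ contains only higher loops. The functional

$$I=\int d^4x\,d^4\theta\;V^a\mathcal R_a'$$

is gauge invariant. The next two steps show that its integrand can be chosen gauge invariant too.

**Step 3: making $\mathbf A$ unconstrained.** Let $e_a$ be the unit charge vectors. Add to the model $\nu\ge1$ copies of the following spectators, with no Yukawa couplings:

- an adjoint of each simple factor;
- pairs of charges $\pm e_a$;
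- pairs of charges $\pm(e_a+e_b)$ for $a<b$.

Give all spectators of one type $r$ the same wave function $Z_r$. Their matrices $\mathrm{Tr}_r\,T_IT_J$ form a basis of the invariant symmetric matrices. Rescaling the spectators therefore fixes $\tau$ at any chosen value, and (2) then trades the $Z_r$ for $\mathbf A$. The independent backgrounds are now $Y$, the wave function $Z$ of the original fields, and an unconstrained real superfield $\mathbf A$.

Assign degree 1 to $\mathbf A$ and degree $\frac12$ to the normalized $Y$ and $Y^*$. An $\ell$-loop term has degree $\ell-1$, unless it contains a spectator field strength $\mathcal W_r$. By dimensions it contains at most one. By (2), $\mathcal W_r$ is a sum of terms of degree $-1$ and $0$.

A term with $\mathcal W_r$ and $\ell\le2$ has a single spectator loop carrying $T_a$, and vanishes because the spectators are non-chiral. Therefore

$$I=\sum_{p\ge1}I_p,$$

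where $I_p$ has degree $p$. Each $I_p$ is separately gauge invariant.

**Step 4: Euler's identity.** Make the change $\mathbf A\to e^s\mathbf A$, $Z\to e^{-s/3}Z$, where $s$ is an arbitrary real superfield. For constant $s$ this multiplies $I_p$ by $e^{ps}$, so

$$I_p=\frac1p\int d^4x\,d^4\theta\;\frac{\delta I_p}{\delta s}\bigg|_{s=0}.$$

Since $I_p$ is gauge and flavor invariant for every $s$, this integrand is invariant point by point. It therefore depends on $V^a$ only through the field strength. It is also real, local, linear in $V^a$ and of dimension two.

The field strength $W^a_\alpha$ has dimension $\frac32$, and the only covariant undotted spinors of dimension $\frac12$ are the $\nabla_\alpha y^\sigma$. The integrand must then be

$$\big(W^{a\alpha}\,\omega_{a,\sigma}\nabla_\alpha y^\sigma+\text{h.c.}\big)+f_a\,D^\alpha W^a_\alpha ,$$

where $\omega_a$ and $f_a$ contain no derivatives. Integrating by parts absorbs $f_a$ into $\omega_a$.

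Each order of $\omega_a$ is a polynomial in $\nu$. Indeed, the only factor $1/\nu$ comes from solving (2) for $\mathcal W_r$, and it is cancelled by the multiplicity of the loop that carries $\mathcal W_r$. We may thus set $Z_r=1$ and $\nu=0$, which returns us to the original model.

**Step 5: components.** Take $V^a\propto\theta^4D^a$, so that $W^a_\alpha\propto\theta_\alpha D^a$. In the background (18),

$$\theta^\alpha\nabla_\alpha Y=2\theta^2\mathcal OY+2\theta^4\tilde Y,\qquad \theta^\alpha D_\alpha\mathbf A^{-1}=2\theta^2\mathcal O\mathbf A^{-1}+\theta^4\boldsymbol\Sigma .$$

After absorbing a constant into $\omega_a$, the lowest component of $\mathcal R'_a$ is

$$\mathrm{Re}\,\big[\omega_{a,\sigma}\,\theta^\alpha\nabla_\alpha y^\sigma\big]_{\theta^4}=\mathcal K[\omega_a].\tag{22}$$

In the same background $U_a$ has no lowest component, while that of $E_a$ is proportional to $\mathrm{Tr}[T_am^2\gamma]$. Hence

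$$R_a=2\,\mathrm{Tr}[T_am^2]+c\,\mathrm{Tr}[T_am^2\gamma]+\mathcal K[\omega_a],$$

where $c$ is a pure number.

To fix $c$, set $h=\mathbf M=0$ and $m^2\propto T_b$. Gauge invariance gives $\tilde Y=0$ and anomaly cancellation gives $\boldsymbol\Sigma=0$, so $\mathcal K[\omega_a]=0$. This background is just a constant $D^b$. The tadpole for $m^2=T_b$ is therefore $2B_{ab}$ [12], whose two-loop term $-4\,\mathrm{Tr}[T_aT_bP]$ is scheme independent. This gives $c=-4$ and proves (10).

At two loops the only candidates for $\omega_a$ are $\mathrm{Tr}\,T_a\partial\mathcal Y(1)$ and $\mathrm{Tr}\,T_a\partial C$, and both vanish.

Finally, eliminating $D^a$ replaces $m^2$ by $m^2+\mathbf A^{ab}T_a\xi_b$. This shift leaves $\Delta$ and $\mathcal K$ unchanged, and by (9) and (10) it adds $2(\mathbf B\mathbf A\xi)_a$ to $R_a$. Since $\dot{\mathbf A}=2\mathbf A\mathbf B\mathbf A$, equation (8) follows.

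### 4.3 Anomaly mediation

Take a supersymmetric solution of (2), and put $\hat t=t+\frac12(\theta^2M_0+\text{h.c.})$. The equations are autonomous and $\tau$ is linear in $t$. Therefore $Z(\hat t)$, $\mathbf A(\hat t)$ and $\tau(t+\theta^2M_0)$ also form a solution. Its components give the first line of (11), as in [15].

On this solution, the first term of (10) is

$$|M_0|^2\,\mathrm{Tr}[T_a\dot\gamma(1-2\gamma)]=|M_0|^2\frac{d}{dt}\mathrm{Tr}[T_a(\gamma-\gamma^2)].$$

For the second term we use the flavor invariant form (22). Since $Z^{-1}D_\alpha Z=-2\gamma D_\alpha\hat t$,

$$\nabla_\alpha Y=2(\gamma\cdot Y)D_\alpha\hat t,\qquad D_\alpha\mathbf A^{-1}=-2\mathbf B\,D_\alpha\hat t .$$

Thus $\omega_{a,\sigma}\theta^\alpha\nabla_\alpha y^\sigma=2\theta^2M_0\,\varphi_a(\hat t)$, where $\varphi_a=\omega_{a,ijk}\dot Y^{ijk}-\omega_a^{IJ}B_{IJ}$. The $\theta^4$ component gives

$$\mathcal K[\omega_a]=|M_0|^2\,\mathrm{Re}\,\dot\varphi_a .$$

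Both terms of (10) are total derivatives, and (11) follows.

### 4.4 Removing the one-form

The redefinition $Z\to Ze^u$ at fixed $\tau$ and holomorphic $Y$, with $u$ a hermitian function of the couplings, preserves (2). It therefore preserves (7)–(9).

Suppose that $u$ commutes with the other matrices, and shift $\xi$ as well:

$$m'^2=m^2-\tfrac12\Delta u,\qquad \gamma'=\gamma-\tfrac12\dot u,\qquad \xi_a'=\xi_a+\mathrm{Tr}[T_au(m^2+m'^2)].$$

With $\Gamma=\gamma+\gamma'$, we have

$$\begin{aligned}
R_a'-R_a&=\mathrm{Tr}\,T_a\big[\dot u(m^2+m'^2)+u\Delta\Gamma\big],\\
2m'^2(1-2\gamma')-2m^2(1-2\gamma)&=\dot u(m^2+m'^2)+\Gamma\Delta u-\Delta u .
\end{aligned}$$

Subtracting and using (6), we find that (10) keeps its form, with

$$\omega_a'=\omega_a+\mathrm{Tr}\,T_a\big[\partial u+u\,\partial\Gamma-\Gamma\,\partial u\big].\tag{23}$$

**Any model, through three loops.** The $\overline{\rm DR}'$ results take the form (9)–(10) after the redefinitions

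$$\mathbf A^{-1}_{\overline{\rm DR}'}=\mathbf A^{-1}-\langle P\rangle+\mathbf F\mathbf A\mathbf Q,\qquad \xi_{a,\overline{\rm DR}'}=\xi_a+\mathrm{Tr}[T_am^2P].\tag{24}$$

These are the matrix versions of those in [4, 12], and the first is a relation between superfields. The claim follows from (15)–(17), equation (6) and the one-loop identity $\dot P=2P^2-2\gamma^{(2)}$. One finds

$$\omega_a=-\mathrm{Tr}\,T_a\big[5P\,\partial P+4\kappa\,C\,\partial(P+C)\big]+\dots\tag{25}$$

Now take

$$u=\kappa C+w,\qquad w=\tfrac52P^2+2\kappa C(P+C).$$

Equation (23) applies, because $C$ commutes with all gauge invariant matrices and $w$ enters at this order only through $\mathrm{Tr}\,T_a\Delta w$. Since $\mathrm{Tr}\,T_aC=0$, the change in $\omega_a$ is

$$\mathrm{Tr}\,T_a\big[\partial w+2\kappa(C\partial P-P\partial C)\big].$$

This cancels (25) for every $a$.

**Flavor-diagonal models, to all orders.** Call a model flavor-diagonal if:

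- its Yukawa couplings $y_r$ can be rephased independently;
- its global U(1) symmetries forbid mixing between multiplets;
- its soft terms follow the same pattern.

Let $x$ collect the $|y_r|^2$ and the independent entries of $\mathbf A$. For definiteness, take a single U(1) with generator $T$.

By rephasing invariance, $\omega$ is a one-form in $x$. Its coefficients are power series, since each derivative of $g^{-2}$ and each spectator loop comes with at least $g^4$. They can be taken real, because $R$ is unchanged when all parameters are conjugated.

The one-loop anomalous dimensions $P_i$ are linear in $x$. Define

$$\mathcal V=\{x:\ P_i(x)\text{ has the same value for all multiplets charged under }T\},$$

where the components of $x$ may have either sign. We claim that **$\omega$ can be removed to all orders if $\dim\mathcal V\le1$**.

Suppose that $\omega$ starts at degree $p\ge2$, counting $dx$ as degree one. Choose $u=v+w$, where $v$ has degree $p-1$ and satisfies $\mathrm{Tr}\,Tv=0$, and $w$ has degree $p$. By (23) no terms of lower degree are generated, and the term of degree $p$ changes by

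$$d\,\mathrm{Tr}[T(w-2vP)]+4\,\mathrm{Tr}[Tv\,dP].$$

The first piece is an arbitrary exact form of degree $p$.

For the second piece, consider the constant forms $\mathrm{Tr}[Tv\,dP]$ with $\mathrm{Tr}\,Tv=0$. Their common kernel is $\mathcal V$, so they span all constant forms that vanish on $\mathcal V$. With polynomial $v$, the second piece is thus an arbitrary form of degree $p$ that vanishes along $\mathcal V$.

Choose linear coordinates in which $\mathcal V$ lies on the first axis. An exact form cancels the $dx^1$ component, by integration in $x^1$. The second piece cancels all the other components. Induction on $p$ proves the claim.

For the MSSM, with $g_1^2=\frac53g'^2$, the relevant entries for each family are

$$\begin{aligned}
P_{u^c}&=2|y_u|^2-\tfrac83g_3^2-\tfrac8{15}g_1^2, & P_{d^c}&=2|y_d|^2-\tfrac83g_3^2-\tfrac2{15}g_1^2,\\
P_{e^c}&=2|y_e|^2-\tfrac65g_1^2, & P_Q&=|y_u|^2+|y_d|^2-\tfrac83g_3^2-\tfrac32g_2^2-\tfrac1{30}g_1^2,\\
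P_L&=|y_e|^2-\tfrac32g_2^2-\tfrac3{10}g_1^2, & P_{H_u}&=3\textstyle\sum|y_u|^2-\tfrac32g_2^2-\tfrac3{10}g_1^2 .
\end{aligned}$$

Set all of them equal to $\rho$. The first three fix the nine Yukawa couplings in terms of $\rho$ and the gauge couplings. Then $P_Q=\rho$ gives $g_2^2=g_1^2/5$, and $P_L=\rho$ gives $\rho=0$. Finally, $P_{H_u}=0$ gives $g_3^2=-3g_1^2/20$. Hence $\dim\mathcal V\le1$, which proves (12).

### 4.5 The three-loop substitution rules

The derivation of (7) in $\overline{\rm DR}'$ [2, 5, 11] uses the fact that spinor derivatives acting on the couplings make a logarithmically divergent diagram finite. This does not depend on the gauge group. With mixing, the gauge propagator is the matrix inverse of the kinetic matrix in (3).

It remains to justify (14) and (15). Each diagram is a model-independent number times a contraction of $Y$, $Y^*$, $T_I$, structure constants and propagators $\mathbf A$. We reduce these contractions with three identities.

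**(a)** The generators on the three legs of a Yukawa vertex add up to zero. For any invariant symmetric $X^{IJ}$, this implies

$$2X^{IJ}T_I^{(1)}T_J^{(2)}=X^{IJ}\big(T^{(3)}_IT^{(3)}_J-T^{(1)}_IT^{(1)}_J-T^{(2)}_IT^{(2)}_J\big).$$

It also implies that a generator on an inner line of a bubble $\mathcal Y(1)$ equals $-\frac12$ times the generator on the outer leg.

**(b)** Exchanging two adjacent generators produces a structure constant. A structure constant contracted with two adjacent generators reduces to $\mathbf F$ times one generator.

**(c)** By anomaly cancellation, $\mathrm{Tr}\,T_IT_JT_K$ is proportional to a structure constant times $\langle1\rangle$.

Sort the three-loop diagrams for $\gamma$ by the number of Yukawa vertices joined to the external legs through matter lines.

- *Six vertices.* There is no gauge line, and nothing changes.
- *Four vertices.* There is one gauge line. By (a), its ends can be moved out of the inner bubble and next to a single vertex, where they reduce to factors of $C$.
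- *Two vertices.* All generators can be moved next to one vertex. For a triple gauge vertex, (a) brings two of its ends onto the same leg, and (b) leaves one line dressed with $\mathbf F$. Two gauge lines can be disentangled up to such terms. Each line, with or without a self-energy, then reduces by (a).
- *No vertices.* The gauge lines are disentangled by (b) and (c). A connected piece containing structure constants lies in one simple factor, and reduces as it does for a simple group. Matter loops leave the self-energies $\langle1\rangle$, $\langle C\rangle$ and $\langle\mathcal Y(1)\rangle$.

Thus $\gamma^{(3)}$ is a combination, with universal coefficients, of monomials in $Y$, $Y^*$ and the Casimirs (13). Each monomial contains at most one dressed Casimir, since $C_U$ is already of two-loop order. Also $C_{QF}=C_{FQ}$, because $\mathbf F$ vanishes on the abelian block.

The monomials with gauge lines remain linearly independent for a simple group. To see this, take SU(2) with $W=y\Phi_1\Phi_2\Phi_3+y'\Phi_3\Phi_4\Phi_5$ and additional multiplets. The five Casimirs and the three matter self-energies obey no polynomial relation, and distinct monomials give independent polynomials in $\gamma_{\Phi_1}$.

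The simple-group result, equation (3.8) of the second paper in [4], therefore fixes every coefficient. This gives (14).

According to [5], the $\ell$-loop term of $\boldsymbol\Sigma$ is determined by the $\ell$-loop mass counterterm of the $\epsilon$-scalars, which is a one-particle irreducible two-point function. At two loops, (a)–(c) reduce it to the structures

$$\langle hh^*\rangle,\ \ \langle m^2\mathcal Y(1)\rangle,\ \ \langle\mathcal Y(m^2)\rangle,\ \ \langle m^2C\rangle,\ \ \langle\Delta C\rangle,\ \ \mathbf F\mathbf A\langle m^2\rangle,\ \ \mathbf F\mathbf A\langle1\rangle\mathbf M\mathbf M^\dagger,\ \ \mathbf F^2\mathbf A\mathbf M\mathbf M^\dagger .$$

These are also independent for a simple group. Equation (32) of [5], with $\Sigma=-\tilde X/g^4$, then gives (15).

## 5. Comparison with other results

**Two loops.** Applying $\Delta$ to the terms $2C_Q$ and $4C^2$ of $\gamma^{(2)}$ reproduces the rules of [1] for $24g^4|M|^2C(i)S(R)$ and $48g^4|M|^2C(r)^2$. The first of these required an inspection of individual diagrams in [1].

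**Three-loop anomalous dimensions.** For the MSSM, equation (14) gives the following sample terms, which agree with [6]:

$$\gamma^{(3)}_{\tau^c}\supset\big(\tfrac{27}5\kappa-27\big)g_1^2g_2^2|y_\tau|^2+\big(\tfrac{264}5-\tfrac{264}{25}\kappa\big)g_1^4g_3^2,\qquad \gamma^{(3)}_{t^c}\supset-\big(\tfrac{172}{45}+\tfrac{44}{15}\kappa\big)g_1^2g_3^4 .$$

**Three-loop tadpole.** The derivation of (10) used no three-loop input. It is therefore a test of (10) that the diagrammatic result (17) can be written in terms of the one-form (25).

**Anomaly mediation.** Gauge invariance gives $\mathrm{Tr}\,T_a\mathcal Y_6=0$ and

$$\mathrm{Tr}\,T_a\big[U_1\mathcal Y(U_2,U_3)+\text{cyclic}\big]=0 .$$

Anomaly cancellation makes the trace of $T_a$ with any single Casimir in (13) vanish. With these identities, (14) yields at leading order

$$\mathrm{Tr}[T_a(\gamma-\gamma^2)]=\mathrm{Tr}\,T_a\big[\tfrac12P\dot P+\kappa C(\dot P+2\dot C)\big].$$

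Equations (11), (24) and (25) then give

$$\xi_{a,\overline{\rm DR}'}=-|M_0|^2\,\mathrm{Tr}\big[T_a\big(\tfrac32P+\kappa C\big)\dot P\big]+\dots$$

For a single U(1) this is equation (6.5) of [12], which was found there by matching an ansatz.

**Four loops.** Equation (22) of [13] gives the pure Yukawa $hh^*$ terms of the four-loop tadpole. Consider the graph with two central vertices joined by three lines, two of which carry a bubble. Let $\lambda(v,w)$ be the coefficient with $h$ in $v$ and $h^*$ in $w$, where $v$ and $w$ denote the center $c$ or one of the bubbles $1,2$.

In $\mathcal K[\omega]$, this coefficient is a function of $v$ plus a function of $w$. Equation (10) therefore predicts

$$\lambda(1,2)+\lambda(c,c)=\lambda(1,c)+\lambda(c,2).$$

A redefinition of $\xi$ preserves this relation. It generates one of the two bubbles by running, and a soft vertex in that bubble then has the same coefficient as one at the center.

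In terms of the coefficients of $F_2,\tilde F_2,F_3,F_4$ in [13], the prediction is $2c_3+4c_4=c_2+\tilde c_2$. The published values

$$c_2=\tfrac73,\qquad \tilde c_2=\tfrac12,\qquad c_3=\tfrac76,\qquad c_4=\tfrac18$$

satisfy it.

We have not used the $m^2$ terms of [13]. Their $\zeta(3)$ part appears to contain a sign misprint, since it does not reduce to the gauge β-function of [4] for $m^2\propto T$.

## 6. Conclusions and outlook

Equations (7), (8) and (13)–(17) extend the RGEs of [1] to three loops, for any number of mixing U(1) factors and arbitrary flavor structure.

Within the framework of section 2, the D-term tadpole has the all-order form (10). Its term proportional to $\gamma$ is fixed by the gauge–flavor–flavor anomaly, in the same way that the NSVZ relation is fixed by the gauge–gauge–flavor anomaly. As consequences, the anomaly-mediated trajectory extends to the FI parameters at all orders, and the flavor-diagonal MSSM has a scheme in which the tadpole is exactly (12).

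We have not shown that the one-forms can be removed beyond three loops in models with general flavor mixing, or for several U(1) generators at once. Deciding this would show whether they carry any scheme-independent information.

## References

[1] R. M. Fonseca, *Renormalization in supersymmetric models*, arXiv:1310.1296, chapter 6; R. M. Fonseca, M. Malinský, W. Porod and F. Staub, arXiv:1107.2670.

[2] S. P. Martin and M. T. Vaughn, Phys. Rev. D 50 (1994) 2282; Y. Yamada, Phys. Rev. D 50 (1994) 3537.

[3] I. Jack and D. R. T. Jones, hep-ph/0010301.

[4] I. Jack, D. R. T. Jones and C. G. North, hep-ph/9603386 and hep-ph/9609325.

[5] I. Jack, D. R. T. Jones and A. Pickering, hep-ph/9803405.

[6] I. Jack, D. R. T. Jones and A. F. Kord, hep-ph/0408128.

[7] J. Davies, F. Herren and A. E. Thomsen, arXiv:2110.05496; T. Steudtner and A. E. Thomsen, arXiv:2408.05267.

[8] V. Novikov, M. Shifman, A. Vainshtein and V. Zakharov, Nucl. Phys. B 229 (1983) 381; M. Shifman and A. Vainshtein, Nucl. Phys. B 277 (1986) 456; N. Arkani-Hamed and H. Murayama, hep-th/9707133.

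[9] D. Korneev et al., arXiv:2108.05026.

[10] K. Benakli and M. Goodsell, arXiv:0909.0017; M. Goodsell, J. Jaeckel, J. Redondo and A. Ringwald, arXiv:0909.0515.

[11] J. Hisano and M. Shifman, Phys. Rev. D 56 (1997) 5475; I. Jack and D. R. T. Jones, hep-ph/9709364; L. V. Avdeev, D. I. Kazakov and I. N. Kondrashuk, hep-ph/9709397; N. Arkani-Hamed, G. F. Giudice, M. A. Luty and R. Rattazzi, hep-ph/9803290.

[12] I. Jack, D. R. T. Jones and S. Parsons, hep-ph/0007291; see also I. Jack and D. R. T. Jones, hep-ph/9911491.

[13] D. I. Kazakov and V. N. Velizhanin, hep-ph/0110144.

[14] W. Fischler, H. P. Nilles, J. Polchinski, S. Raby and L. Susskind, Phys. Rev. Lett. 47 (1981) 757.

[15] L. Randall and R. Sundrum, hep-th/9810155; G. F. Giudice, M. A. Luty, H. Murayama and R. Rattazzi, hep-ph/9810442.

[16] I. Jack, D. R. T. Jones, S. P. Martin, M. T. Vaughn and Y. Yamada, Phys. Rev. D 50 (1994) R5481.

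[17] C. Córdova, T. T. Dumitrescu and K. Intriligator, arXiv:1802.04790.

[18] B. Keren-Zur, arXiv:1406.0869; R. Auzzi and B. Keren-Zur, arXiv:1502.05962.
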